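# Where an entire mapping is $p$-compact: radii, propagation and approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lassalle and Turco characterized $p$-compactness of a holomorphic mapping at a point by a radius of convergence, and showed by an example on $\ell_1$ that it need not spread to other points. For every separable infinite-dimensional domain and every infinite-dimensional range, we determine all sets of $p$-compactness of entire mappings, and all radius functions of mappings of bounded type. We characterize the ranges for which $p$-compactness at one point forces $q$-compactness everywhere; $L_1$-spaces have this property for all $q>p$. We also turn the $\epsilon$-product embedding of Lassalle and Turco into an identity, and extend their approximation theorems to arbitrary open sets.

## 1. Introduction

All Banach spaces are complex, $1\le p<\infty$, and $p'$ is the conjugate exponent. Balls $B(x,s)$ are open, and $B=B_E$ is the open unit ball. For $K\subset F$ put $\|K\|=\sup_{y\in K}\|y\|$ and
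$$
m_p(K)=\inf\Big\{\Big(\sum\|y_n\|^p\Big)^{1/p}: K\subset p\text{-co}\{y_n\}\Big\},\qquad 
p\text{-co}\{y_n\}=\Big\{\sum\alpha_ny_n:\|\alpha\|_{p'}\le1\Big\}.
$$
We call $K$ *$p$-compact* if $m_p(K)<\infty$, omitting the word "relatively" [SK]. Hölder's inequality gives $m_q\le m_p$ for $p\le q$. For a homogeneous polynomial $P$, put $\kappa_p(P)=m_p(P(B))$.

Let $f:E\to F$ be entire, with Taylor polynomials $P_kf(x)$. It is *$p$-compact at $x$* if it maps a neighbourhood of $x$ onto a $p$-compact set. Let $\Omega_p(f)$ be the open set of such points. The *$p$-compact radius* is
$$r_p(f,x)=1/\limsup_k\kappa_p(P_kf(x))^{1/k},$$
and is taken to be $0$ if some $P_kf(x)$ is not $p$-compact. We say $f$ is *of bounded type* if it is bounded on bounded sets. For open $U\subset E$, $\mathcal H_{K_p}(U;F)$ denotes the holomorphic mappings that are $p$-compact at every point of $U$.

### Previous results

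Aron and Schottenloher [AS] proved that an entire mapping which is compact at one point is compact everywhere. Aron, Maestre and Rueda [AMR] asked for the $p$-compact analogue of this theory. Lassalle and Turco [LT] proved the following.

* A point $x$ lies in $\Omega_p(f)$ if and only if $r_p(f,x)>0$. Moreover $r_p(f,x)\le\operatorname{dist}(x,E\setminus\Omega_p(f))$ (Propositions 3.4 and 3.6).
* There is an entire $f:\ell_1\to\ell_p$ with all Taylor polynomials $1$-compact and $\Omega_p(f)=\emptyset$. There is another with $0\in\Omega_p(f)$ and $e_1\notin\Omega_p(f)$ (Examples 3.7 and 3.8).
* Transposition embeds $(\mathcal H_{K_p}(E;F),\tau_\omega)$ topologically into $\mathcal L_\epsilon(F'_{cp};(\mathcal H(E),\tau_\omega))$. This is a partial answer to [AMR, Problem 5.6] (Proposition 4.5). Here $\tau_\omega$ is the Nachbin topology, and $F'_{cp}$ carries uniform convergence on $p$-compact sets.
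* $F$ has the $p$-approximation property, respectively the $\kappa_p$-approximation property, if and only if $\mathcal H(E)\otimes F$ is dense in $\mathcal H_{K_p}(E;F)$ for all $E$, for $\tau_\omega$, respectively $\tau_{\omega,m_p}$ (Proposition 4.7 and Theorem 5.6). The definitions are recalled in Section 6.

Turco [T] extended the first two items to the $\mathcal A$-compact sets of Carl and Stephani, where $\mathcal A$ is a Banach operator ideal. His example of non-propagation is again defined on $\ell_1$ and exhibits one bad point. Jiménez-Vargas [JV] described the transposes of mappings whose whole range is $p$-compact. To my knowledge these are the best results on these questions, and no description of the sets $\Omega_p(f)$ was known.

### New results

The *hull* of a bounded set $W\subset E$ is
$$\widehat W=\{x:|g(x)|\le\sup\nolimits_W|g|\text{ for every continuous polynomial }g:E\to\mathbb C\},\qquad\widehat\emptyset=\emptyset .$$
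The set $W$ is *polynomially convex* if $W=\widehat W$. The space $E$ has the *$\lambda$-bounded compact approximation property* ($\lambda$-BCAP) if its identity is a pointwise limit of a net of compact operators of norm at most $\lambda$. Every space with a Schauder basis has it for some $\lambda$.

**Theorem A.** *Let $E$ be separable, and let $E$ and $F$ be infinite-dimensional.*

1. *A function $\rho:E\to[0,\infty]$ equals $r_p(f,\cdot)$ for some entire $f:E\to F$ of bounded type if and only if it satisfies:*

   **(H)** *If $0<s_i<\rho(x_i)$ for $i=1,\dots,n$, and $B(x,s)$ lies in the hull of $\bigcup_iB(x_i,s_i)$, then $s\le\rho(x)$.*

   *If $E$ has the $1$-BCAP, then $r_p(f,\cdot)$ satisfies (H) for every entire $f$.*

2. *A set equals $\Omega_p(f)$ for some entire $f:E\to F$ if and only if it is the union of the interiors of an increasing sequence of bounded polynomially convex sets.*

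3. *Suppose $E$ has the $\lambda$-BCAP. An open set $\Omega$ equals $\Omega_p(f)$ for some entire $f:E\to F$ if and only if $\widehat K\subset\Omega$ for every compact $K\subset\Omega$. One can then arrange that*
$$\lambda^{-1}\operatorname{dist}(x,E\setminus\Omega)\le r_p(f,x)\le\operatorname{dist}(x,E\setminus\Omega)\qquad(x\in E).$$

*In each case $f$ can be chosen of bounded type, with finite-rank Taylor polynomials at $0$ and $1$-compact Taylor polynomials at every point.*

*The same statements hold for $\mathcal A$-compactness, for every Banach operator ideal $\mathcal A$ such that $F$ contains a compact set that is not $\mathcal A$-compact.*

If $F$ contains no such set, the Aron–Schottenloher theorem applies, so the last statement completes a dichotomy. The sets allowed in (3) include all convex open sets. They also include the dense set $\{x:\operatorname{Re}\psi(x)\notin\mathbb Z\}$, for $0\ne\psi\in E'$, which has infinitely many components.

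Despite this flexibility, a form of the Aron–Schottenloher theorem survives for certain ranges.

**Theorem B.** *Let $1\le p<q<\infty$. For a Banach space $F$ the following are equivalent.*

1. *For every $E$, each entire $f:E\to F$ that is $p$-compact at one point is $q$-compact everywhere.*
2. *This holds for one infinite-dimensional $E$ and all $f$ of bounded type.*
3. *There are $C>0$ and $0<\theta<1$ such that $m_q(Y)\le C\,m_p(Y)^{1-\theta}\|Y\|^\theta$ for all finite $Y\subset F$.*

*These conditions hold for $F=L_1(\mu)$. They fail for $c_0$ and for every infinite-dimensional $L_r(\mu)$ with $1<r\le\infty$.*

Thus an entire mapping into $\ell_1$ that is $p$-compact at one point is $q$-compact everywhere, for every $q>p$. By Theorem A, one cannot take $q=p$.

**Theorem C.** *For all $E,F$ and every open $U\subset E$, transposition $f\mapsto f'$, where $f'(y')=y'\circ f$, is a bijection from $\mathcal H_{K_p}(U;F)$ onto $\mathcal L(F'_{cp};(\mathcal H(U),\tau_\omega))$. For $U=E$ it is a topological isomorphism*
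$$(\mathcal H_{K_p}(E;F),\tau_\omega)\cong\mathcal L_\epsilon\big(F'_{cp};(\mathcal H(E),\tau_\omega)\big).$$

Let $J=(\sum_kG_k)_{\ell_1}$ be Johnson's space [J], where the finite-dimensional spaces $G_k$ are Banach–Mazur dense in each dimension.

**Theorem D.** *For a Banach space $F$ the following are equivalent.*

1. *$F$ has the $\kappa_p$-approximation property.*
2. *For every open subset $U$ of every Banach space, each $f\in\mathcal H_{K_p}(U;F)$ is a $\tau_{\omega,m_p}$-limit of mappings $S\circ f$, with $S:F\to F$ of finite rank.*
3. *For one nonempty open $U\subset J$, the space $\mathcal H(U)\otimes F$ is $\tau_{\omega,m_p}$-dense in $\mathcal H_{K_p}(U;F)$.*

*The same holds for the $p$-approximation property and $\tau_\omega$.*

Theorems A and B are the main results. Theorems C and D use standard duality methods.

## 2. Preliminaries

### Sizes

Write $\Gamma(K)$ for the closed absolutely convex hull of $K$. A *size* on $F$ is a function $m$ from subsets of $F$ to $[0,\infty]$, with $m(\emptyset)=0$, such that:

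* **(S1)** $\|K\|\le m(K)$, with equality for singletons.
* **(S2)** $m(cK)=|c|m(K)$ for $c\ne0$, and $m(K)\le m(L)$ if $K\subset\Gamma(L)$.
* **(S3)** $m(\{\sum_jy_j:y_j\in K_j\})\le\sum_jm(K_j)$ whenever the $K_j$ are nonempty and the right side is finite.

It follows that $m(K\cup L)\le m(K)+m(L)$, and that bounded finite-dimensional sets have finite size. Examples of sizes are $\|\cdot\|$, the function $m_p$ [LT, §1 and Lemma 3.1], and the measure $m_{\mathcal A}$ of $\mathcal A$-compactness [T, §§1 and 3].

Fix a size $m$. If $f$ is holomorphic on $B(x,s)$, Cauchy's formula and (S2) give
$$s^k\,m(P_kf(x)(B))\le m(f(B(x,s))).\tag{1}$$
For entire $f$ put
$$r(f,x)=\sup\{s>0:m(f(B(x,s)))<\infty\},\qquad \Omega(f)=\{x:r(f,x)>0\},$$
where $\sup\emptyset=0$. By (1) and (S3), $r(f,x)=r_p(f,x)$ when $m=m_p$, and likewise for $m_{\mathcal A}$. This formula is due to Aron and Rueda; see [T, §3].

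Call $\rho:E\to[0,\infty]$ *$1$-Lipschitz* if $\rho(x)\le\rho(z)+\|x-z\|$ for all $x,z$. The function $r(f,\cdot)$ is $1$-Lipschitz. An inequality between two such functions holds everywhere if it holds on a dense set.

### A factorization

We use the following standard fact.

**(F)** *If $L\subset F$ is $p$-compact, there are a separable Banach space $Z$, an injective $p$-compact operator $T:Z\to F$ and a compact set $M\subset\overline{B_Z}$ with $L\subset T(M)$.*

Indeed, let $L\subset p\text{-co}\{y_n\}$. Choose $0<\beta_n\le1$ with $\beta_n\to0$ and $(y_n/\beta_n)$ $p$-summable. Define $T_0\alpha=\sum\alpha_ny_n/\beta_n$ on $\ell_{p'}$, or on $c_0$ if $p=1$. Then $L$ lies in the image of the compact set $\{(\beta_n\alpha_n):\|\alpha\|_{p'}\le1\}$. Now pass to the quotient by $\ker T_0$.

### Hulls

The hull of a bounded set $W$ is bounded and polynomially convex. Also $A(\widehat W)\subset\widehat{A(W)}$ for every continuous affine map $A$.

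Let $f$ be entire, $x\in E$ and $R>1$. Since $f$ is bounded near the compact set $\{\zeta x:|\zeta|\le R\}$, Cauchy's inequalities give $0<\delta<1$ and $M<\infty$ with
$$\|P_kf(0)(B(x,\delta))\|\le MR^{-k}\qquad(k\ge0).\tag{2}$$
So the Taylor series at $0$ converges uniformly near each point, and hence on compact sets. If $f$ is of bounded type, it converges uniformly on bounded sets.

If this series converges uniformly on a bounded set $W$, then
$$f(\widehat W)\subset\Gamma(f(W)).\tag{3}$$
To see this, let $y'\in F'$ and $a\in\widehat W$. Apply the definition of the hull to the Taylor partial sums of $y'\circ f$ and pass to the limit. This gives $|y'(f(a))|\le\sup_W|y'\circ f|$, and the Hahn–Banach theorem gives (3).

**Lemma 1.** *For any $E$, any entire $f$ and any nonempty compact $K\subset E$, we have $r(f,a)\ge\inf_Kr(f,\cdot)$ for all $a\in\widehat K$. In particular, $K\subset\Omega(f)$ implies $\widehat K\subset\Omega(f)$.*

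*Proof.* Let $0<s<s'<\inf_Kr(f,\cdot)$. Finitely many balls of radius $s'$ centred in $K$ cover $K+sB$, so $m(f(K+sB))<\infty$. If $\|h\|<s$, then $a+h$ lies in the hull of the compact set $K+h$. By (3), $f(B(a,s))\subset\Gamma(f(K+sB))$. Hence $r(f,a)\ge s$. The last assertion follows because $r(f,\cdot)$ has a positive infimum on each compact subset of $\Omega(f)$. ∎

The next lemma follows the classical use of approximating operators in the infinite-dimensional Levi problem, due to Gruman and Kiselman; see [Mu].

**Lemma 2.** *Let $E$ have the $\lambda$-BCAP, let $W=\bigcup_{i=1}^nB(x_i,s_i)$, and let $\delta>0$. Each $a\in\widehat W$ lies in the hull of a compact subset of $\bigcup_iB(x_i,\lambda s_i+\delta)$.*

*Proof.* Choose a compact operator $T$ with $\|T\|\le\lambda$ that moves each of $a,x_1,\dots,x_n$ by less than $\delta/3$. Put $Ax=Tx+a-Ta$. For $x\in B(x_i,s_i)$ we have $\|Ax-x_i\|\le\lambda s_i+2\delta/3$. So $K=\overline{A(W)}$ is a compact subset of the stated union, and $a=Aa\in\widehat K$. ∎

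## 3. The construction

Call $m$ *strict* if for every $\varepsilon>0$ there is a finite $Y\subset F$ with $m(Y)=1$ and $\|Y\|<\varepsilon$.

**Lemma 3.** *A size is strict if some compact set has infinite size. The size $m_p$ is strict on every infinite-dimensional $F$.*

*Proof.* Suppose $m$ is not strict. Then there is $C$ with $m(Y)\le C\|Y\|$ for all finite $Y$.

Let $K$ be compact and nonempty, and choose finite $2^{-j}$-nets $N_j\subset K$. Put $Y_0=N_0$ and
$$Y_j=\{u-v:u\in N_j,\ v\in N_{j-1},\ \|u-v\|\le3\cdot2^{-j}\}.$$
Every point of $K$ is a sum $\sum y_j$ with $y_j\in Y_j$. So $m(K)<\infty$ by (S3). This proves the first claim.

Now let $m=m_p$ and $y'_1,\dots,y'_N\in F'$. Choose $y_i$ with $\|y_i\|\le1$ and $|y_i'(y_i)|\ge\|y_i'\|/2$. Then $\{y_i\}\subset p\text{-co}\{x_n\}$ for some sequence with $\sum\|x_n\|^p\le(2C)^p$. Hence
$$\sum_i\|y_i'\|^p\le2^p\sum_n\sum_i|y_i'(x_n)|^p\le(4C)^p\sup_{\|y\|\le1}\sum_i|y_i'(y)|^p.$$
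So the identity of $F'$ is $p$-summing. By the weak Dvoretzky–Rogers theorem [DJT, 2.18], $F$ is finite-dimensional. ∎

The next lemma lets us work on an arbitrary domain. The use of Dvoretzky's theorem to produce diagonal polynomials goes back to Dineen [D].

**Lemma 4.** *Let $E$ be infinite-dimensional, $a\in E$, $d\ge2$ and $Y=\{y_1,\dots,y_N\}\subset F$. There is a $d$-homogeneous polynomial $Q:E\to\operatorname{span}Y$ such that:*

* (a) $Q(a+h)=Q(h)$ *for all $h\in E$;*
* (b) $2^{-d}Y\subset Q(B)\subset\Gamma(Y)$;
* (c) $\kappa_1(P_iQ(x))\le\binom di\|x\|^{d-i}\|Y\|$ *for $x\in E$ and $0\le i\le d-2$.*

*Consequently, for every scalar polynomial $g$, every size $m$ and every $\delta>0$,*
$$m\big((gQ)(B(a,\delta))\big)\ge(\delta/2)^d\,|g(a)|\,m(Y).\tag{4}$$

*Proof.* The space $\{\varphi\in E':\varphi(a)=0\}$ is infinite-dimensional. By the complex form of Dvoretzky's theorem [Mi], it contains $\varphi_1,\dots,\varphi_N$ with
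$$\tfrac23\|\alpha\|_2\le\Big\|\sum\alpha_j\varphi_j\Big\|\le\|\alpha\|_2\qquad(\alpha\in\mathbb C^N).$$
So $\Phi=(\varphi_j):E\to\ell_2^N$ has norm at most $1$, and its adjoint is bounded below by $2/3$. Therefore $\Phi(B)$ contains every vector $e_j/2$.

Put $Q(x)=\sum_j\varphi_j(x)^dy_j$. Part (a) is clear. We have $\sum_j|\varphi_j(x)|^l\le\|x\|^l$ for $l\ge2$. Together with $e_j/2\in\Phi(B)$, this gives (b). It also gives (c), because
$$P_iQ(x)(h)=\tbinom di\sum_j\varphi_j(h)^i\varphi_j(x)^{d-i}y_j\in1\text{-co}\Big\{\tbinom di\varphi_j(x)^{d-i}y_j\Big\}\qquad(h\in B).$$
By (a), $P_d(gQ)(a)=g(a)Q$. So (4) follows from (1) and (b). ∎

We will add up such blocks. A Baire category argument rules out cancellation between them.

**Lemma 5.** *Let $h_n:E\to F$ be polynomials that are uniformly bounded on each bounded set. For $t\in\ell_1$ let $f_t=\sum t_nh_n$, which is entire of bounded type. Let $V_1,V_2,\dots$ be balls with $\sup_nm(h_n(V_j))=\infty$ for every $j$. Then there is $t\in\ell_1$ with $m(f_t(V_j))=\infty$ for every $j$.*

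*Proof.* Put $N_j(t)=m(f_t(V_j))$ and $X_j=\{t:N_j(t)<\infty\}$. By (S3), $N_j(\sum_lt^{(l)})\le\sum_lN_j(t^{(l)})$ for absolutely convergent series in $\ell_1$. Applied to tails, this shows that $X_j$ is a Banach space under the norm $\|t\|_1+N_j(t)$.

Suppose $X_j$ were nonmeagre in $\ell_1$. The open mapping theorem, applied to the inclusion $X_j\to\ell_1$, would give $X_j=\ell_1$ and $N_j\le C\|\cdot\|_1$. This contradicts $\sup_nN_j(e_n)=\infty$. So every $X_j$ is meagre, and some $t$ lies outside their union. ∎

**Proposition 6.** *Let $E$ be separable and infinite-dimensional, and let $m$ be strict. Let $C_1\subset C_2\subset\cdots$ be bounded polynomially convex sets, possibly empty, and put*
$$\rho_C(x)=\sup_n\operatorname{dist}(x,E\setminus C_n).$$
*There is an entire $f:E\to F$ of bounded type with $r(f,\cdot)=\rho_C$, such that every $P_kf(0)$ has finite rank and every $P_kf(x)$ is $1$-compact.*

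*Proof.* The function $\rho_C$ is $1$-Lipschitz, so it is either finite everywhere or identically infinite. In the second case take $f=0$.

Otherwise fix a countable dense set $D\subset E$. Consider the pairs $(z,s)\in D\times\mathbb Q$ with $s>\rho_C(z)$. List them as $(z_n,s_n)_{n\ge2}$, each pair occurring infinitely often.

For $n\ge2$ choose $a_n\in B(z_n,s_n)\setminus C_n$, and choose $R_n\ge1$ with $C_n\subset R_nB$. Since $C_n$ is polynomially convex, some polynomial $g$ satisfies $\sup_{C_n}|g|<1<|g(a_n)|$. A sufficiently high power $g_n$ of $g$ satisfies
$$\sup_{C_n}|g_n|\le R_n^{-n},\qquad |g_n(a_n)|\ge n^n .$$
Let $M_n=\sup_{(n+1)B}|g_n|$. By strictness, choose a finite set $Y_n$ with
$$m(Y_n)=1,\qquad M_n(n+1)^n\|Y_n\|\le1.\tag{5}$$
Let $Q_n$ be given by Lemma 4 for $a_n$, $d=n$ and $Y_n$. Put $h_n=g_nQ_n$. By (5), $\|h_n\|\le1$ on $(n+1)B$. So $f_t=\sum_{n\ge2} t_nh_n$ is entire of bounded type for every $t\in\ell_1$.

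*Lower bound for the radius.* If $n\ge k$, then $h_n(C_k)\subset\Gamma(Y_n)$, so $m(h_n(C_k))\le1$. The finitely many sets $h_n(C_k)$ with $n<k$ are bounded and finite-dimensional. By (S3), $m(f_t(C_k))<\infty$. Hence $r(f_t,\cdot)\ge\rho_C$ for every $t$.

*Upper bound for the radius.* Fix a listed pair $(z,s)$ and a rational $\delta>0$. For the infinitely many $n$ with $(z_n,s_n)=(z,s)$, we have $B(a_n,\delta)\subset B(z,s+\delta)$. For these $n$, (4) gives
$$m\big(h_n(B(z,s+\delta))\big)\ge(n\delta/2)^n\longrightarrow\infty .$$
By Lemma 5 there is one $f=f_t$ with $m(f(B(z,s+\delta)))=\infty$ for all these countably many balls. So $r(f,\cdot)\le\rho_C$ on $D$, and hence on $E$.

*Taylor polynomials.* By uniform convergence, $P_kf(x)=\sum_nt_nP_kh_n(x)$, and each summand has finite rank. Since $P_kh_n(0)=0$ for $n>k$, the polynomial $P_kf(0)$ has finite rank.

Now fix $x$ and $k$, and let $n\ge\max(k+2,\|x\|)$. Cauchy's inequalities on $B(x,1)$ give $\|P_lg_n(x)\|\le M_n$ for all $l$. By the product rule, Lemma 4(c) and (5),
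$$\kappa_1(P_kh_n(x))\le M_n\|Y_n\|\sum_{i=0}^k\binom ni n^{n-i}\le1 .$$
So $P_kf(x)$ is $1$-compact, by (S3) for $m_1$. ∎

## 4. Proof of Theorem A

By Lemma 3, it suffices to prove the theorem for an arbitrary strict size $m$. Every mapping constructed below comes from Proposition 6, so it has the additional properties stated. Fix a countable dense set $D\subset E$.

**Part 1, necessity.** Let $W=\bigcup_{i=1}^nB(x_i,s_i)$ with $0<s_i<r(f,x_i)$. Then $m(f(W))<\infty$. If $f$ is of bounded type, (3) gives $m(f(\widehat W))<\infty$, which implies (H).

Now let $f$ be any entire mapping and let $E$ have the $1$-BCAP. Choose $\delta>0$ with $s_i+\delta<r(f,x_i)$ for all $i$, and put $W'=\bigcup_iB(x_i,s_i+\delta)$. Lemma 2 and (3), applied to compact sets, give $f(\widehat W)\subset\Gamma(f(W'))$. Again (H) follows.

**Part 1, sufficiency.** Let $\rho$ satisfy (H). Applying (H) with a single ball shows that $\rho$ is $1$-Lipschitz. Enumerate the balls $B(z,s)$ with $z\in D$, $s\in\mathbb Q$ and $0<s<\rho(z)$. Let $C_n$ be the hull of the union of the first $n$ of them, or the empty set if there are none.

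Condition (H) gives $\rho_C\le\rho$. By construction $\rho_C\ge\rho$ on $D$, and hence everywhere. Apply Proposition 6.

**Part 2.** If $\Omega=\bigcup_n\operatorname{int}C_n$ with $(C_n)$ as in the statement, then $\Omega=\{\rho_C>0\}$, and Proposition 6 applies.

Conversely, let $f$ be entire. If $\Omega(f)$ is empty, take $C_n=\emptyset$. Otherwise, by (2) and the Lindelöf property, $\Omega(f)$ is the union of a sequence of balls $V_i$ such that $m(f(V_i))<\infty$ and the Taylor series at $0$ converges uniformly on $V_i$.

Let $C_n$ be the hull of $V_1\cup\dots\cup V_n$. By (3), $m(f(C_n))<\infty$. Hence $V_n\subset\operatorname{int}C_n\subset\Omega(f)$, and $\Omega(f)=\bigcup_n\operatorname{int}C_n$.

**Part 3.** Necessity is Lemma 1. For sufficiency we may assume $\Omega\ne E$. Put $d(x)=\operatorname{dist}(x,E\setminus\Omega)$. Enumerate the balls $B(z,s)$ with $z\in D$, $s\in\mathbb Q$ and $0<\lambda s<d(z)$, and form the hulls $C_n$ as in Part 1.

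By Lemma 2 with $\delta$ small, each point of $C_n$ lies in the hull of a compact subset of $\Omega$. So $C_n\subset\Omega$, and $\rho_C\le d$. Also $\rho_C\ge d/\lambda$ on $D$, and hence everywhere. Apply Proposition 6. ∎

## 5. Proof of Theorem B

The implication (1)⇒(2) is trivial.

**(3)⇒(1).** We first extend the inequality to every $p$-compact set $L$. Take $T$ and $M$ from (F), and let $N$ be a finite $\eta$-net of the totally bounded set $M\cap T^{-1}(L)$, chosen inside that set. Then $T(N)\subset L\subset T(N)+\eta T(\overline{B_Z})$. Therefore
$$m_q(L)\le C\,m_p(L)^{1-\theta}\|L\|^\theta+\eta\,\kappa_p(T).$$
Let $\eta\to0$.

By translation, we may assume that $f$ is $p$-compact at $0$. Write $P_k=P_kf(0)$. By the Cauchy estimate (1), $\kappa_p(P_k)\le M_0b^k$ for some $M_0,b>0$.

Fix $x\in E$ and put $c=b(\|x\|+1)$. Choose $R>1$ with $c^{1-\theta}R^{-\theta}<1$. Let $V=B(x,\delta)$ and $M$ be given by estimate (2). Then $m_p(P_k(V))\le M_0c^k$ and $\|P_k(V)\|\le MR^{-k}$. Hence
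$$m_q(P_k(V))\le C\,M_0^{1-\theta}M^\theta\,(c^{1-\theta}R^{-\theta})^k .$$
The right side is summable, so $f(V)$ is $q$-compact by (S3).

**(2)⇒(3).** Suppose condition (3) fails, and let $E$ be any infinite-dimensional space. For $n\ge2$, use the failure with $C=e^n$ and $\theta=1/n$. After scaling, we get a finite set $Y_n$ with
$$1=m_p(Y_n)\ge m_q(Y_n)>e^n\|Y_n\|^{1/n}.$$
Let $k_n$ be the integer with $e^{-k_n-1}<\|Y_n\|^{1/n}\le e^{-k_n}$. Then
$$k_n\ge n,\qquad\|Y_n\|\le e^{-nk_n},\qquad m_q(Y_n)\ge e^{-k_n}.$$

Choose $a\in E$ and $\psi\in E'$ with $\|\psi\|=1$ and $\psi(a)=3$. Let $Q_n$ be given by Lemma 4 for $a$, $d=2$ and $Y_n$. Put $h_n=\psi^{k_n}Q_n$. For each $R>0$,
$$\|h_n(RB)\|\le R^2(Re^{-n})^{k_n},$$
which is bounded in $n$. Also $h_n(B)\subset\Gamma(Y_n)$. So for every $t\in\ell_1$ the mapping $f_t=\sum t_nh_n$ is of bounded type and $p$-compact at $0$.

On the other hand, for each $\delta>0$, (4) gives
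$$m_q(h_n(B(a,\delta)))\ge(\delta/2)^2(3/e)^{k_n}\longrightarrow\infty .$$
By Lemma 5 with $m=m_q$ and $V_j=B(a,1/j)$, some $f_t$ is not $q$-compact at $a$. So condition (2) fails.

**The spaces $L_1(\mu)$.** We prove that
$$m_q(Y)\le m_p(Y)^{p/q}\,\|Y\|^{1-p/q}\tag{6}$$
for finite $Y\subset L_1(\mu)$. This is the dual form of a classical interpolation inequality for summing operators on $C(K)$-spaces. We give a direct proof by change of density.

Assume $\|Y\|>0$ and $Y\subset p\text{-co}\{x_k\}$, where zero terms are discarded. Put
$$A=\Big(\sum\|x_k\|^p\Big)^{1/p},\qquad u_k=\frac{|x_k|}{\|x_k\|},\qquad w=A^{-p}\sum_k\|x_k\|^pu_k.$$
Then $\nu=w\mu$ is a probability measure. Let $y=\sum\alpha_kx_k\in Y$ with $\|\alpha\|_{p'}\le1$. If $p=1$, then $|y|\le Aw$. If $p>1$, Hölder's inequality gives
$$|y|\le A\,w^{1/p}\Big(\sum_k|\alpha_k|^{p'}u_k\Big)^{1/p'}.$$
In both cases $y$ vanishes almost everywhere on $\{w=0\}$, and $\|y/w\|_{L_{p'}(\nu)}\le A$. Also $\|y/w\|_{L_1(\nu)}\le\|Y\|$. Since $\frac1{q'}=\frac pq\cdot\frac1{p'}+(1-\frac pq)$, Hölder's inequality yields
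$$\|y/w\|_{L_{q'}(\nu)}\le A^{p/q}\|Y\|^{1-p/q}=:A_1 .$$

Given $\eta>0$, choose a finite partition $(\Delta_i)$ into sets of positive $\nu$-measure whose conditional expectation $\mathbb E$ satisfies
$$\sum_{y\in Y}\|y/w-\mathbb E(y/w)\|_{L_1(\nu)}<\eta.$$
The functions $z_i=\nu(\Delta_i)^{-1/q'}w1_{\Delta_i}$ satisfy $\sum_i\|z_i\|_{L_1(\mu)}^q=1$. Moreover $w\,\mathbb E(y/w)=\sum_i\beta_iz_i$, where
$$\|\beta\|_{q'}=\|\mathbb E(y/w)\|_{L_{q'}(\nu)}\le A_1.$$
The errors $y-w\,\mathbb E(y/w)$ form a finite set of size less than $\eta$. So $m_q(Y)\le A_1+\eta$. Letting $\eta\to0$ and taking the infimum over $(x_k)$ proves (6).

**The spaces $L_r(\mu)$, $r>1$, and $c_0$.** Each contains $1$-complemented isometric copies of $\ell_r^N$ for all $N$, with $r=\infty$ for $c_0$. So sizes may be computed in $\ell_r^N$. Put
$$Y=\{-1,1\}^N,\qquad\gamma=\min\big(1,\tfrac12+\tfrac1r\big).$$
Then $\|Y\|=N^{1/r}$ and $\gamma>1/r$. Let $\varepsilon$ be uniformly distributed on $Y$. Implied constants below do not depend on $N$.

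Since $Y\subset1\text{-co}\{e_j\}$, we have $m_1(Y)\le N$. For $y\in Y$, symmetry and Khintchine's inequality give
$$\mathbb E\big[\operatorname{sgn}\langle y,\varepsilon\rangle\,\varepsilon\big]=c_Ny,\qquad c_N=N^{-1}\,\mathbb E\Big|\sum_j\varepsilon_j\Big|\gtrsim N^{-1/2}.$$
So $Y\subset1\text{-co}\{2^{-N}c_N^{-1}v:v\in Y\}$, and $m_1(Y)\lesssim N^{1/2+1/r}$. Together these bounds give $m_p(Y)\le m_1(Y)\lesssim N^\gamma$.

If $Y\subset q\text{-co}\{x_k\}$, then $N^q=\langle\varepsilon,\varepsilon\rangle^q\le\sum_k|\langle\varepsilon,x_k\rangle|^q$. Averaging and using Khintchine's inequality,
$$N^q\lesssim\sum_k\|x_k\|_2^q\le N^{(1-\gamma)q}\sum_k\|x_k\|_r^q.$$
So $m_q(Y)\gtrsim N^\gamma$. Condition (3) would now give $N^\gamma\lesssim N^{\gamma(1-\theta)+\theta/r}$, which is false for large $N$. ∎

## 6. Proofs of Theorems C and D

A seminorm $\sigma$ is *$m$-ported* by a compact set $K\subset U$ if, for each open $V$ with $K\subset V\subset U$, there is $C_V$ such that $\sigma(f)\le C_V\,m(f(V))$ for all $f$.

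The Nachbin topology $\tau_\omega$ on $\mathcal H(U;F)$ is generated by the $\|\cdot\|$-ported seminorms, and subspaces carry the induced topology. The topology $\tau_{\omega,m_p}$ on $\mathcal H_{K_p}(U;F)$ is generated by the $m_p$-ported seminorms. For $U=E$ this is the description in [LT, Theorem 5.5].

If $f\in\mathcal H_{K_p}(U;F)$, a finite covering shows that each compact $K\subset U$ has an open neighbourhood $V\subset U$ with $f(V)$ $p$-compact.

### Proof of Theorem C

Let $f\in\mathcal H_{K_p}(U;F)$, and let $\sigma$ be a seminorm on $\mathcal H(U)$ ported by $K$. With $V$ as above, $\sigma(y'\circ f)\le C_V\sup_{f(V)}|y'|$. So $f'$ is continuous on $F'_{cp}$. Transposition is clearly injective.

Conversely, let $T:F'_{cp}\to(\mathcal H(U),\tau_\omega)$ be continuous and linear. Since $p$-compact sets have compact closed absolutely convex hulls, the Mackey–Arens theorem gives $(F'_{cp})'=F$. So there is $f:U\to F$ with $Ty'=y'\circ f$ for all $y'$. This $f$ is weakly holomorphic, hence holomorphic [Mu, Theorem 8.12].

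Fix $x\in U$ and any sequence $a_k>0$ with $a_k\to0$. By Cauchy's inequalities, the seminorm
$$\sigma(g)=\sup_{k\ge1}a_k^k\|P_kg(x)\|$$
is ported by $\{x\}$. So there is a $p$-compact set $L$ with
$$a_k^k\,\|y'\circ P_kf(x)\|\le\sup_L|y'|\qquad(y'\in F',\ k\ge1).$$
By Hahn–Banach, $a_k^kP_kf(x)(B)\subset\Gamma(L)$. Thus the numbers $b_k=\kappa_p(P_kf(x))^{1/k}$ are finite, and $\sup_k(a_kb_k)^k<\infty$ for every positive null sequence $(a_k)$.

If $b_k\to\infty$ along a subsequence, taking $a_k=b_k^{-1/2}$ on that subsequence and $a_k=1/k$ elsewhere gives a contradiction. So $(b_k)$ is bounded. By (S3), $f$ is $p$-compact at $x$. This proves surjectivity.

For $U=E$, transposition is a topological embedding by [LT, Proposition 4.5(a)]. Being onto, it is a topological isomorphism. ∎

### Proof of Theorem D

Recall that $F$ has the *$p$-approximation property* if its identity can be approximated by finite-rank operators uniformly on $p$-compact sets. It has the *$\kappa_p$-approximation property* if every $p$-compact operator into $F$ is a $\kappa_p$-limit of finite-rank operators.

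Let $m=\|\cdot\|$ in the first case and $m=m_p$ in the second. Consider two auxiliary conditions.

* **(a)** For every $p$-compact $L\subset F$ and $\varepsilon>0$, there is a finite-rank $S:F\to F$ with $m((I-S)L)<\varepsilon$.
* **(b)** For every $p$-compact operator $T:J\to F$ and $\varepsilon>0$, there is a finite-rank $R:J\to F$ with $m((T-R)B_J)<\varepsilon$.

The implications (a)⇒(1)⇒(b) follow from the definitions, approximating $T$ by $ST$. We prove (a)⇒(2)⇒(3)⇒(b)⇒(a).

**(a)⇒(2).** Let $\sigma$ be $m$-ported by $K$, and choose an open $V\supset K$ with $f(V)$ $p$-compact. Then
$$\sigma(f-S\circ f)\le C_V\,m((I-S)f(V)),$$
which can be made arbitrarily small. This suffices, since the maximum of finitely many ported seminorms is ported.

**(2)⇒(3).** This holds because $S\circ f\in\mathcal H(U)\otimes F$.

**(3)⇒(b).** Fix $x\in U$. By the Cauchy estimate (1), the seminorm $g\mapsto m(P_1g(x)(B_J))$ is $m$-ported by $\{x\}$. Approximate $T|_U$ in this seminorm by some $g\in\mathcal H(U)\otimes F$, and take $R=P_1g(x)$.

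**(b)⇒(a).** Write $L\subset T(M)$ with $T:Z\to F$ as in (F). We first find a finite-rank $R_0:Z\to F$ with
$$m((T-R_0)B_Z)\le2\varepsilon.\tag{7}$$
If $Z$ is finite-dimensional, take $R_0=T$. Otherwise we use Johnson's argument [J].

Choose increasing subspaces $Z_n\subset Z$ with $\dim Z_n=n$ and dense union. Choose isomorphisms $u_n:Z_n\to G_{k(n)}\subset J$ with $\|u_n\|\le2$ and $\|u_n^{-1}\|\le1$. The indices $k(n)$ are distinct. Let $\pi:J\to Z$ be the contraction that equals $u_n^{-1}$ on $G_{k(n)}$ and vanishes on the other summands.

By (b), there is a finite-rank $R$ with $m((T\pi-R)B_J)<\varepsilon$. For $z\in\bigcup Z_n$ put $R_0z=\lim_{\mathcal U}Ru_nz$, where $\mathcal U$ is a free ultrafilter. The limit exists because the range of $R$ is finite-dimensional. The operator $R_0$ is bounded and of finite rank, so it extends to $Z$. From
$$(T-R_0)z=\lim_{\mathcal U}(T\pi-R)u_nz$$
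we get $(T-R_0)B_Z\subset2\,\Gamma((T\pi-R)B_J)$. This proves (7).

Write $R_0=\sum_{i=1}^Nz_i'\otimes y_i$. Since $T$ is injective, $T'(F')$ is weak\* dense in $Z'$. By Mackey–Arens, it is also dense for uniform convergence on compact sets. Choose $y_i'\in F'$ with
$$\sum_i\|y_i\|\sup_M|z_i'-T'y_i'|<\varepsilon,$$
and put $S=\sum_iy_i'\otimes y_i$. Then
$$m((I-S)L)\le m((T-R_0)M)+m((R_0-ST)M)<3\varepsilon .$$
This proves (a). ∎
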